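\documentclass[final]{elsarticle}
\usepackage[top=2.5cm, bottom=2.5cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}
\title{\textbf{An Operator Form of Lieb's Concavity Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that along every line the matrix in Lieb's concavity theorem becomes concave in the L\"owner order after an analytic change of orthonormal basis. Precisely, let $\Phi,\Psi$ be strictly positive maps and let $p,q\in[0,1]$ or $p,q\in[-1,0]$, $p+q\neq0$. On each two-dimensional cone of pairs $(A,B)$, the matrix $\big(\Psi(B^q)^{1/2}\Phi(A^p)\Psi(B^q)^{1/2}\big)^{1/(p+q)}$ is unitarily equivalent to an integral of scalar harmonic means against a positive matrix measure. This strengthens Huang's theorem on monotone concave symmetric forms and the concave case of Zhou's unitary-orbit inequalities, and it yields sign conditions on derivatives of all orders. The range of exponents is optimal, and lines cannot be replaced by planes except in trivial cases. We also find all exponents for which the convex analogue of the representation holds.
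\end{abstract}

\begin{keyword}
Lieb's concavity theorem, L\"owner order, Pick functions, spectral factorization.
\MSC[2020] 47A63, 15A42, 47A56
\end{keyword}
\end{frontmatter}

\section{Introduction}
Lieb \cite{Lieb} proved that the function
\[(A,B)\ \longmapsto\ \Tr[K^*A^pKB^q]\]
is jointly concave on pairs of positive semidefinite matrices when $p,q\geq0$ and $p+q\leq1$, and that $A\mapsto\Tr[\exp(H+\log A)]$ is concave. Epstein \cite{Epstein} found a proof by Pick functions. Ando \cite{Ando} found one by tensor products and added joint convexity for $1\leq p\leq2$, $q=1-p$.

Later work has enlarged the family of matrices and extracted more information about their eigenvalues. Given positive linear maps $\Phi,\Psi$ and exponents with $p+q\neq0$, put
\begin{equation}\label{eq:F}
F_{p,q}(A,B)=\Big(\Psi(B^q)^{\frac12}\,\Phi(A^p)\,\Psi(B^q)^{\frac12}\Big)^{\frac1{p+q}}.
\end{equation}
Hiai \cite{Hiai1,Hiai2} refined Epstein's method to show that $\Tr F_{p,q}$ is concave for $p,q\in[0,1]$ and for $p,q\in[-1,0]$. For $\Phi=K^*(\cdot)K$ and $\Psi=\mathrm{id}$, Zhang \cite{Zhang} proved convexity in the range $1\leq p\leq2$, $-1\leq q\leq0$. Huang \cite{Huang} replaced the trace by an arbitrary unitarily invariant, monotone and concave function $\phi$, and obtained the joint concavity of
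\begin{equation}\label{eq:Huang}
(A,B)\ \longmapsto\ \phi\big((B^{\frac{qs}2}K^*A^{ps}KB^{\frac{qs}2})^{\frac1s}\big),\qquad s\in(0,1],\quad p,q\geq0,\quad p+q\leq1 .
\end{equation}
This amounts to a weak majorization. The strongest result known to us is due to Zhou \cite[Theorem 18]{Zhou}, who upgraded majorization to the full system of Horn inequalities. Equivalently, for $F=F_{p,q}$ in Hiai's range and any convex combination of pairs $X_j=(A_j,B_j)$, there are unitaries $U_j$ with
\begin{equation}\label{eq:Zhou}
F\Big(\sum_j\tau_jX_j\Big)\succeq\sum_j\tau_j\,U_jF(X_j)U_j^* .
\end{equation}
He also proved the reverse inequality in Zhang's range, for all positive maps.

The unitaries in \eqref{eq:Zhou} are chosen afresh for each convex combination. It is natural to ask whether \textbf{one unitary can be attached to each point so that $X\mapsto U(X)^*F(X)U(X)$ is concave in the L\"owner order}. We answer this question completely. The answer is yes on every line, in the whole of Hiai's range, and the concave function can be taken of the form
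\begin{equation}\label{eq:intro}
U(y/x)^*\,F(xX_0+yX_1)\,U(y/x)=\int_{[0,1]}\frac{xy}{ux+(1-u)y}\,dM(u),\qquad x,y>0,
\end{equation}
with $U$ real analytic and $M$ a positive matrix measure. The answer is no on a suitable triangle, unless $\{p,q\}$ is $\{1,0\}$ or $\{-1,0\}$.

Both \eqref{eq:Huang} and \eqref{eq:Zhou} follow by evaluating \eqref{eq:intro} at three points at a time. The full representation also controls higher derivatives: for example, $t\mapsto\Tr\exp(-F(X_0+tX_1))$ is completely monotone. For $p,q<1$ it cannot be refined further, since every right-hand side of \eqref{eq:intro} is a limit of left-hand sides. Its convex analogue holds only on a thin part of Zhang's range, namely Ando's segment $p+q=1$ and the segment $p=1$, $-\frac12\leq q\leq0$.

The proof starts from an observation of Epstein and Hiai: when the parameter of a line moves into the upper half-plane, so do the eigenvalues of $F$. They then take the trace. We instead use spectral factorization to construct a holomorphic matrix function with the same eigenvalues and with positive semidefinite imaginary part. Its Nevanlinna representation is \eqref{eq:intro}. Neither Lieb's theorem nor the solution of Horn's problem is needed.

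\subsection*{Outline}
Section \ref{sec:results} fixes notation, introduces L\"owner forms and states the results. Section \ref{sec:lifting} proves the equivalence theorem on which they rest. Section \ref{sec:proofs} contains the proofs of the main theorems and the counterexamples.

\section{Notations and Main Results}\label{sec:results}

\subsection{General conventions}
The Hermitian, positive semidefinite and positive definite $n\times n$ matrices are denoted by $\bH^n$, $\bH^n_+$ and $\bH^n_{++}$. Concavity and convexity of $\bH^n$-valued maps refer to the L\"owner order $\preceq$. We write $\C_+$ for the open upper half-plane and $\D$ for the open unit disc. For a square matrix $Z$ we put $\re Z=(Z+Z^*)/2$ and $\im Z=(Z-Z^*)/2i$. Its operator norm is $\|Z\|$ and its numerical range is $W(Z)=\{v^*Zv:\|v\|=1\}$. We write $Z\sim Z'$ if $Z$ and $Z'$ have the same characteristic polynomial. For Hermitian matrices this is unitary equivalence. Powers and logarithms are principal unless another branch is specified, and $A^0=I$. A \emph{positive matrix measure} is a finite $\bH^n_+$-valued Borel measure.

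Unless stated otherwise, $\Phi:\C^{l\times l}\to\C^{n\times n}$ and $\Psi:\C^{m\times m}\to\C^{n\times n}$ are linear and \emph{strictly positive}, that is, they preserve positive definiteness. We always assume $p+q\neq0$. The function $F_{p,q}$ is then defined on $\Omega=\bH^l_{++}\times\bH^m_{++}$ and is homogeneous of degree one. Its eigenvalues do not change when $(p,\Phi,A)$ and $(q,\Psi,B)$ are exchanged.

We call $X_0,X_1\in\overline\Omega$ an \emph{admissible pair} if $X_0+X_1\in\Omega$. In that case $\{xX_0+yX_1:x,y>0\}\subset\Omega$. The intersection of $\Omega$ with any affine line lies in such a cone: take its two endpoints if it is bounded, and its endpoint and direction otherwise.

\subsection{L\"owner forms}
For $u\in[0,1]$ and $x,y>0$ let
\[h_u(x,y)=\frac{xy}{ux+(1-u)y},\qquad \chi_u(x,y)=\frac{(x-y)^2}{ux+(1-u)y}.\]
The function $\chi_u$ is convex, and $h_u$ is concave because
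\begin{equation}\label{eq:hchi}
h_u(x,y)=(1-u)x+uy-u(1-u)\chi_u(x,y).
\end{equation}

\begin{definition}
A \textbf{concave L\"owner form} is a function
\[G(x,y)=\int_{[0,1]}h_u(x,y)\,dM(u),\]
and a \textbf{convex L\"owner form} is a function
\[G(x,y)=xC_0+yC_1+\int_{[0,1]}\chi_u(x,y)\,dM(u),\]
where $M$ is a positive matrix measure and $C_0,C_1\in\bH^n$.
\end{definition}

These functions are respectively concave and convex on $(0,\infty)^2$. Each $h_u$ extends continuously to $[0,\infty)^2$ and $0\leq h_u\leq\max(x,y)$, so concave L\"owner forms extend continuously too. For $n=1$ the concave forms are the connections of Kubo and Ando \cite{KuboAndo}. For a scalar convex form, $t\mapsto G(1,t)$ is operator convex and extends holomorphically to $\C\setminus(-\infty,0]$.

\begin{definition}
A \textbf{concave (convex) model} of $F_{p,q}$ on a convex set $\Delta\subset\Omega$ is a concave (convex) map $G:\Delta\to\bH^n$ such that $G(X)\sim F_{p,q}(X)$ for all $X\in\Delta$.
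\end{definition}

\subsection{Main Results}

\begin{thm}[Operator form of Lieb's theorem]\label{thm:concave}
Let $p,q\in[0,1]$ or $p,q\in[-1,0]$, and $F=F_{p,q}$. For every admissible pair $X_0,X_1$ there are a concave L\"owner form $G$ and a real analytic, unitary-valued function $U$ on $(0,\infty)$ such that
\begin{equation}\label{eq:main}
U(y/x)^*\,F(xX_0+yX_1)\,U(y/x)=G(x,y),\qquad x,y>0 .
\end{equation}
If $p,q\geq0$, then even for arbitrary positive maps $\Phi,\Psi$ and arbitrary $X_0,X_1\in\overline\Omega$ there is a concave L\"owner form $G$ with $F(xX_0+yX_1)\sim G(x,y)$ for all $x,y\geq0$.
\end{thm}

\begin{thm}\label{thm:exp}
Let $H\in\bH^n$, let $\Phi$ be positive and unital, and let $F(A)=\exp\big(H+\Phi(\log A)\big)$ on $\Omega=\bH^l_{++}$. Then for every admissible pair, \eqref{eq:main} holds with a concave L\"owner form $G$ and a real analytic, unitary-valued $U$.
\end{thm}

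The earlier results are recovered as follows. For $0<\gamma\leq1$ the function $t^\gamma$ is operator monotone and operator concave, so $G^\gamma$ is concave. Comparing its values at $(1,0)$, $(0,1)$ and $(\tau,1-\tau)$ gives \eqref{eq:Zhou} for $F^\gamma$ with two terms, and induction gives any number of terms. Consequently $\phi(F^\gamma)$ is concave for every unitarily invariant, monotone and concave $\phi$. The matrix in \eqref{eq:Huang} is $F_{ps,qs}^{\,p+q}$ with $\Phi=K^*(\cdot)K$ and $\Psi=\mathrm{id}$. The matrix $\exp(H+\sum_jp_j\log A_j)$ in the second theorem of \cite{Huang} is covered by Theorem \ref{thm:exp}: take $A=I\oplus\bigoplus_jA_j$ and let $\Phi$ average the diagonal blocks with weights $1-\sum_jp_j,p_1,p_2,\dots$.

Concavity is a statement about the second derivative. Combining \eqref{eq:main} with a theorem of Hein\"avaara \cite{Heinavaara} on linear pencils, we obtain a statement about all derivatives.

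\begin{corollary}\label{cor:orders}
Let $F$ be as in Theorem \ref{thm:concave} or \ref{thm:exp} and let $X_0,X_1$ be admissible. Let $k\geq2$, and let $f$ be a smooth function on $(0,\infty)$ with $(-1)^{j-1}f^{(j)}\geq0$ for $1\leq j\leq k$. Then
\[(-1)^{j-1}\frac{d^j}{dt^j}\Tr f\big(F(X_0+tX_1)\big)\geq0,\qquad t>0,\quad1\leq j\leq k .\]
In particular, $t\mapsto\Tr\exp\big(-F(X_0+tX_1)\big)$ is completely monotone.
\end{corollary}

For $(p,q)=(1,0)$ the last assertion is Stahl's theorem \cite{Stahl}, formerly the BMV conjecture. We turn to convexity.

\begin{thm}[Operator form of Ando's theorem]\label{thm:convex}
For $F=F_{p,q}$ the following are equivalent:
\begin{itemize}
\item[(i)] For all $\Phi,\Psi$ and every admissible pair, \eqref{eq:main} holds with a convex L\"owner form $G$ and a real analytic, unitary-valued $U$.
\item[(ii)] Up to exchanging $p$ and $q$, either $1\leq p\leq2$ and $q=1-p$, or $p=1$ and $-\frac12\leq q\leq0$.
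\end{itemize}
\end{thm}

The next theorem shows that the exponents, the dimension of the domain and the class of forms in Theorem \ref{thm:concave} cannot be improved.

\begin{thm}[Sharpness]\label{thm:sharp}\leavevmode
\begin{itemize}
\item[(i)] $F_{p,q}$ has a concave model on every segment, for all $\Phi,\Psi$, if and only if $p,q\in[0,1]$ or $p,q\in[-1,0]$.
\item[(ii)] $F_{p,q}$ has a concave model on every triangle, for all $\Phi,\Psi$, if and only if $\{p,q\}=\{1,0\}$ or $\{p,q\}=\{-1,0\}$.
\item[(iii)] Fix $p,q\in[0,1)$ or $p,q\in[-1,0]$. Every concave L\"owner form is a locally uniform limit on $(0,\infty)^2$ of functions $F_{p,q}(xX_0+yX_1)$, where $X_0,X_1$ is admissible and $\Phi=\Psi$ is the compression to a diagonal block.
\item[(iv)] There are completely positive $\Phi,\Psi$ and a segment on which $F_{2,0}$ has no convex model.
\end{itemize}
\end{thm}

By \cite{Zhou}, $F_{2,0}$ satisfies the reverse of \eqref{eq:Zhou}. Part (iv) therefore shows that the existence of models on segments is strictly stronger than the unitary-orbit inequalities. For the exponents in Zhang's range other than $(2,0)$ and those of Theorem \ref{thm:convex}, we do not decide whether convex models that are not L\"owner forms always exist.

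Theorems \ref{thm:concave}, \ref{thm:exp} and \ref{thm:convex} will be reduced to locating eigenvalues by means of the following equivalence.

\begin{thm}\label{thm:lift}
Let $J\subset\R$ be open, and let $\cF:\C_+\cup J\to\C^{n\times n}$ be continuous, and holomorphic on $\C_+$. The following are equivalent:
\begin{itemize}
\item[(i)] The eigenvalues of $\cF(z)$ have nonnegative imaginary part for $z\in\C_+$ and are real for $z\in J$.
\item[(ii)] There are $C_0\in\bH^n$, $C_1\in\bH^n_+$ and a positive matrix measure $N$ on $\R\setminus J$ such that, for all $z\in\C_+\cup J$,
\begin{equation}\label{eq:Nev}
\cF(z)\sim\cG(z):=C_0+zC_1+\int\frac{1+\xi z}{\xi-z}\,dN(\xi).
\end{equation}
\end{itemize}
\end{thm}

We will use three classical facts.
\begin{enumerate}
\item \emph{Fej\'er--Riesz theorem} \cite{DR}. A matrix trigonometric polynomial that is positive definite on the unit circle equals $D(w)^*D(w)$ there, where $D$ is a matrix polynomial invertible at every point of $\overline\D$.
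\item \emph{Nevanlinna representation} \cite{GT}. A holomorphic $\cG:\C_+\to\C^{n\times n}$ with $\im\cG\succeq0$ has the form in \eqref{eq:Nev}, with $N$ a positive matrix measure on $\R$ and $C_1=\lim_{y\to\infty}\cG(iy)/(iy)\succeq0$. In particular $\im\cG(z)\succeq(\im z)C_1$. By Stieltjes inversion, $\Tr N$ vanishes on any open interval on which $\im\Tr\cG(t+i\eps)\to0$ locally uniformly as $\eps\downarrow0$.
\item \emph{Rellich's theorem} \cite[II.6]{KatoBook}. A real analytic $\bH^n$-valued function on an open interval has real analytic eigenvalues and a real analytic orthonormal basis of eigenvectors.
\end{enumerate}

\section{Isospectral lifting}\label{sec:lifting}
The lemma below is a holomorphic version of Rota's similarity argument \cite{Rota}. It is close to the spectral commutant lifting theorem of Bercovici, Foias and Tannenbaum \cite{BFT} and to the two-variable determinantal representations of \cite{HV,GKVW}. We claim no novelty for it, but include a short proof.

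\begin{lemma}\label{lem:disc}
Let $T:\D\to\C^{n\times n}$ be holomorphic, with spectral radius at most $1$ everywhere. Then there is a holomorphic $S:\D\to\C^{n\times n}$ such that $\|S(w)\|\leq1$ and $S(w)\sim T(w)$ for all $w\in\D$.
\end{lemma}

\begin{proof}
Suppose first that $T$ is a polynomial with spectral radius less than $1$ on $\overline\D$. By compactness, its spectral radius is then less than some $\rho<1$ on $\overline\D$. Cauchy's formula on the circle of radius $\rho$ shows that $T(w)^d\to0$ uniformly on $\overline\D$. Fix $d\geq1$ with $\|T(w)^d\|\leq1$ on $\overline\D$, and set
\[R(w)=\sum_{j=0}^{d-1}\big(T(w)^j\big)^*T(w)^j\succeq I,\qquad|w|=1 .\]
Then $R-T^*RT=I-(T^d)^*T^d\succeq0$. Write $R=D^*D$ by the Fej\'er--Riesz theorem and put $S=DTD^{-1}$, which is holomorphic near $\overline\D$. On the unit circle,
\[S^*S=(D^{-1})^*T^*RTD^{-1}\preceq(D^{-1})^*RD^{-1}=I .\]
The maximum principle gives $\|S\|\leq1$ on $\D$.

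In general, for $0<\rho<1$ the function $\rho T(\rho w)$ is holomorphic near $\overline\D$ and has spectral radius at most $\rho$. The spectral radius is uniformly continuous on bounded sets of matrices. Hence some Taylor polynomial $T_\rho$ of this function is within $1-\rho$ of it on $\overline\D$ and has spectral radius less than $1$ there. The first step provides holomorphic $S_\rho\sim T_\rho$ with $\|S_\rho\|\leq1$. By Montel's theorem, $S_\rho$ converges to a holomorphic $S$ along a sequence $\rho\uparrow1$. Since $T_\rho\to T$ pointwise on $\D$, we have $S\sim T$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:lift}}]
If (ii) holds, then $\im\cG\succeq0$ on $\C_+$ and $\cG$ is Hermitian on $J$, which gives (i).

Assume (i). The eigenvalues of $T=(\cF-iI)(\cF+iI)^{-1}$ lie in $\overline\D\setminus\{1\}$. As $\C_+$ is conformally equivalent to $\D$, Lemma \ref{lem:disc} gives a holomorphic $S\sim T$ on $\C_+$ with $\|S\|\leq1$. The matrix $I-S$ is invertible, and $\cG=i(I+S)(I-S)^{-1}$ satisfies $\cG\sim\cF$ and
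\[\im\cG=(I-S^*)^{-1}(I-S^*S)(I-S)^{-1}\succeq0 .\]
Thus $\cG$ has a Nevanlinna representation with a measure $N$ on $\R$. The function $\Tr\cG=\Tr\cF$ extends continuously to $J$ with real values, so $\Tr N(J)=0$. As $N$ is positive, it vanishes on $J$. Both sides of \eqref{eq:Nev} are therefore continuous on $\C_+\cup J$, and the relation extends to $J$.
\end{proof}

\section{Proof of main theorems}\label{sec:proofs}
We prepare three lemmas. For $0\leq\alpha<\pi$ let $\Sigma_\alpha=\{\zeta\neq0:|\arg\zeta|\leq\alpha\}$. Recall that if $0<\gamma<1$, $c_\gamma=\pi^{-1}\sin\pi\gamma$, and $Y$ has no eigenvalue in $(-\infty,0]$, then
\begin{equation}\label{eq:powers}
Y^\gamma=c_\gamma\int_0^\infty\sigma^{\gamma-1}\big(I-\sigma(\sigma+Y)^{-1}\big)\,d\sigma,\qquad
Y^{-\gamma}=c_\gamma\int_0^\infty\sigma^{-\gamma}(\sigma+Y)^{-1}\,d\sigma,
\end{equation}
and $\log Y=\int_0^\infty\big((1+\sigma)^{-1}I-(\sigma+Y)^{-1}\big)d\sigma$. The first lemma is standard; see \cite{Kato,Epstein}.

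\begin{lemma}\label{lem:sector}
Let $0\leq\alpha<\pi/2$ and $W(Z)\subset\Sigma_\alpha$. Then $W(\Phi(Z))\subset\Sigma_\alpha$ for strictly positive $\Phi$, $W(Z^p)\subset\Sigma_{|p|\alpha}$ for $|p|\leq1$, and $-\alpha I\preceq\im\log Z\preceq\alpha I$.
\end{lemma}

\begin{proof}
The hypothesis says that $\re Z\succ0$ and $\pm\im Z\preceq(\tan\alpha)\re Z$, and $\Phi$ preserves these relations. The identity $(Zv)^*Z^{-1}(Zv)=\overline{v^*Zv}$ settles $p=-1$, so it remains to treat $0<p<1$ and the logarithm.

Let $\alpha<\beta<\pi/2$ and $Y=e^{i\beta}Z$. Then $\im Y\succ0$, so $\im(\sigma+Y)^{-1}\prec0$ for $\sigma\geq0$. The integral formulas give $\im(e^{ip\beta}Z^p)=\im Y^p\succ0$ and $\beta I+\im\log Z=\im\log Y\succ0$. In the same way $\im(e^{-ip\beta}Z^p)\prec0$ and $\im\log Z\prec\beta I$. In particular $W(Z^p)\subset\Sigma_{p\beta}$. Let $\beta\downarrow\alpha$.
\end{proof}

The second lemma is the estimate behind the convex case.

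\begin{lemma}\label{lem:imag}
If $1\leq\theta\leq2$, $\im Z\succ0$ and $g\in\C_+$, then
\[\im\big(g^{1-\theta}Z^\theta\big)\preceq(\im g)^{1-\theta}(\im Z)^\theta .\]
\end{lemma}

\begin{proof}
Let $\im Y\succ0$, and put $R=(\im Y)^{-1}\im Z$ and $E=\re Z-(\re Y)R$. Then $Z=YR+E=R^*Y+E^*$, so
\[ZY^{-1}Z=R^*YR+R^*E+E^*R+E^*Y^{-1}E .\]
Since $\im Y^{-1}\prec0$, we obtain
\begin{equation}\label{eq:schwarz}
\im(ZY^{-1}Z)\preceq R^*(\im Y)R=(\im Z)(\im Y)^{-1}(\im Z).
\end{equation}
By continuity we may assume $1<\theta<2$. Formula \eqref{eq:powers} for $(Z/g)^{\theta-1}$ gives
\[g^{1-\theta}Z^\theta=c_{\theta-1}\int_0^\infty\sigma^{\theta-2}\,Z(Z+\sigma gI)^{-1}Z\,d\sigma .\]
The same identity holds with $\im Z,\im g$ in place of $Z,g$. Apply \eqref{eq:schwarz} with $Y=Z+\sigma gI$ and integrate.
\end{proof}

The third lemma uses the familiar expression of parallel sums as Schur complements \cite{AT}.

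\begin{lemma}\label{lem:schur}
Every concave L\"owner form is a locally uniform limit on $(0,\infty)^2$ of Schur complements $L_{11}-L_{12}L_{22}^{-1}L_{21}$ of block matrices $L(x,y)=xL_0+yL_1$ with $L_0,L_1\succeq0$ and $L_0+L_1\succ0$.
\end{lemma}

\begin{proof}
Since $h_u(x,y)$ is jointly continuous, it suffices to treat $G=\sum_{j=1}^dh_{u_j}R_j^*R_j$ with $R_j\in\C^{n\times n}$ and $\sum_jR_j^*R_j\succ0$. Put
\[L_{11}=\sum_j\big((1-u_j)x+u_jy\big)R_j^*R_j,\qquad L_{22}=\bigoplus_j\big(u_jx+(1-u_j)y\big)I_n,\]
and let $L_{21}=L_{12}^*$ be the block column with entries $\sqrt{u_j(1-u_j)}\,(x-y)R_j$. By \eqref{eq:hchi} the Schur complement is $G$. For $x,y>0$ both $G$ and $L_{22}$ are positive definite, hence so is $L$. This gives the conditions on $L_0,L_1$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:concave}}]
Write $X_j=(A_j,B_j)$ and $r=p+q$, so that $|p|+|q|=|r|\leq2$.

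\emph{Step 1: the eigenvalues.} This step is a variant of the argument in \cite{Epstein,Hiai1}. For $z=|z|e^{i\omega}\neq0$ with $0\leq\omega<\pi$, let
\[A(z)=z^{-\frac12}A_0+z^{\frac12}A_1,\qquad B(z)=z^{-\frac12}B_0+z^{\frac12}B_1,\qquad T(z)=\Psi\big(B(z)^q\big)\Phi\big(A(z)^p\big).\]
The numerical ranges of $A(z)$ and $B(z)$ lie in $\Sigma_{\omega/2}$. By Lemma \ref{lem:sector}, those of $\Phi(A(z)^p)$ and $\Psi(B(z)^q)^{-1}$ lie in $\Sigma_{|p|\omega/2}$ and $\Sigma_{|q|\omega/2}$. If $T(z)v=\mu v$ with $\|v\|=1$, then
\begin{equation}\label{eq:ratio}
\mu=\frac{v^*\Phi(A(z)^p)v}{v^*\Psi(B(z)^q)^{-1}v},
\end{equation}
so $\mu\in\Sigma_{|r|\omega/2}$. In particular $\mu\notin(-\infty,0]$. Hence $\cF(z)=z^{1/2}T(z)^{1/r}$ is continuous on $\C_+\cup(0,\infty)$ and holomorphic on $\C_+$, and its eigenvalues have arguments in $[0,\omega]$. For $t>0$ we have $\cF(t)\sim F(X_0+tX_1)$.

\emph{Step 2: the measure.} Theorem \ref{thm:lift} with $J=(0,\infty)$ gives
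\[F(X_0+tX_1)\sim\cG(t)=C_0+tC_1+\int_{(-\infty,0]}\frac{1+\xi t}{\xi-t}\,dN(\xi),\qquad t>0 .\]
In particular $\cG(t)\succ0$. The integrand is bounded at $t=1$, and as $t\downarrow0$ it decreases to $1/\xi$, or to $-\infty$ if $\xi=0$. Monotone convergence applied to $\Tr\cG(t)\geq0$ shows that $N(\{0\})=0$ and $\int|\xi|^{-1}d\Tr N<\infty$. Thus $\cG(0+)\succeq0$ exists, and
\[\cG(t)=\cG(0+)+tC_1+\int_{(-\infty,0)}\frac{t(1+\xi^2)}{\xi(\xi-t)}\,dN(\xi).\]
With $u=\xi/(\xi-1)\in(0,1)$, the last integrand equals $h_u(1,t)\frac{1+\xi^2}{\xi(\xi-1)}$. The second factor is positive and at most $1+|\xi|^{-1}$, hence integrable. Since $h_0(1,t)=1$ and $h_1(1,t)=t$, we have $\cG(t)=G(1,t)$ for a concave L\"owner form $G$. By homogeneity, $F(xX_0+yX_1)\sim G(x,y)$ for $x,y>0$.

\emph{Step 3: the unitaries.} By Rellich's theorem, $F(X_0+tX_1)=V_1(t)\Lambda_1(t)V_1(t)^*$ and $G(1,t)=V_2(t)\Lambda_2(t)V_2(t)^*$, with real analytic unitary $V_j$ and real analytic diagonal $\Lambda_j$. For each $t$ the two diagonals differ by a permutation. One permutation serves for uncountably many $t$, and so for all $t$ by analyticity. Absorb it into $V_2$ and take $U=V_1V_2^*$. This proves \eqref{eq:main}.

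\emph{Step 4: singular data.} Let $p,q\geq0$. Add $\eps\Tr[\cdot]I_n$ to $\Phi$ and $\Psi$, and add $\eps(I,I)$ to $X_0$ and $X_1$. The resulting measures $M_\eps$ have total mass $G_\eps(1,1)$. This matrix has the eigenvalues of the perturbed $F(X_0+X_1)$, so it stays bounded as $\eps\downarrow0$. A weak$^*$ limit point of $M_\eps$ defines a form with $F(xX_0+yX_1)\sim G(x,y)$ for $x,y>0$. Both sides are continuous on $[0,\infty)^2$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:exp}}]
Write $X_j=A_j$, define $A(z)$ as in Step 1, and put $\cF(z)=z^{1/2}\exp\big(H+\Phi(\log A(z))\big)$. By Lemma \ref{lem:sector} and unitality, the imaginary part of the exponent lies between $-\frac\omega2I$ and $\frac\omega2I$. The eigenvalues of $\cF(z)$ therefore have arguments in $[0,\omega]$. Unitality also shows that $F$ is homogeneous of degree one, so $\cF(t)=F(A_0+tA_1)$ for $t>0$. Steps 2 and 3 now apply unchanged.
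\end{proof}

\begin{proof}[\rm\textbf{Proof of Corollary \ref{cor:orders}}]
Hein\"avaara \cite[Corollary 1.2]{Heinavaara} proved that if $f:\R\to\R$ is smooth with $f^{(j)}\geq0$, $L_0$ is Hermitian and $L_1\succeq0$, then $t\mapsto\Tr f(L_0+tL_1)$ has nonnegative $j$th derivative. The same holds for $f$ defined on $(0,\infty)$ wherever $L_0+tL_1\succ0$, as one sees by cutting off $f^{(j)}$ outside a compact interval and integrating $j$ times.

The function $g(t)=\Tr f(F(X_0+tX_1))=\Tr f(G(1,t))$ is smooth by Rellich's theorem. So it suffices to show that its $j$th forward differences have sign $(-1)^{j-1}$ for $1\leq j\leq k$. This property passes to pointwise limits. We may therefore assume that $G$ is the Schur complement of a pencil $L$ as in Lemma \ref{lem:schur}. We may also replace $f(x)$ by $f(1)+\int_1^xe^{-\eps\sigma}f'(\sigma)\,d\sigma$. This function satisfies the same sign conditions by the Leibniz rule, and it has a finite limit at infinity because $f'$ is nonnegative and nonincreasing. After subtracting a constant, $f(\infty)=0$.

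For $\nu\geq1$ put
\begin{equation}\label{eq:scaled}
L^{(\nu)}=\begin{pmatrix}L_{11}&\nu L_{12}\\ \nu L_{21}&\nu^2L_{22}\end{pmatrix}.
\end{equation}
This pencil is congruent to $L$, and $(L^{(\nu)})^{-1}\to G^{-1}\oplus0$ as $\nu\to\infty$. So $n$ of its eigenvalues tend to those of $G$ and the others tend to infinity. Hence $\Tr f(L^{(\nu)}(1,t))\to g(t)$, and Hein\"avaara's theorem for $(-1)^{j-1}f$ gives the required signs. For the last assertion take $f(x)=-e^{-x}$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:convex}}]
Put $r=p+q$ and $\theta=p/r$, so that $q/r=1-\theta$.

\emph{(i) implies (ii).} For $l=m=n=1$, identity maps, $X_0=(0,1)$ and $X_1=(1,0)$, we have $G(1,t)=t^\theta$. This function is operator convex only for $\theta\in[-1,0]\cup[1,2]$ \cite[Chapter V]{Bhatia}. Exchanging $p$ and $q$ if necessary, we assume $1\leq\theta\leq2$. In particular $p\neq0$.

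Next take $l=2$, $\Phi=\Tr$, $X_0=(\mathrm{diag}(1,0),1)$ and $X_1=(\mathrm{diag}(0,1),0)$. Then $g(t):=G(1,t)=(1+t^p)^{\theta/p}$. For $p<0$ this function is strictly increasing and bounded, and for $0<p<1$ it has $g'(0+)=+\infty$. Both contradict convexity. If $p=1$, then $q=1/\theta-1\in[-\frac12,0]$. If $p>1$, the holomorphic extension of $g$ satisfies
\[\frac{g'(z)}{g(z)}=\frac{\theta z^{p-1}}{1+z^p}\qquad\text{on }\C\setminus(-\infty,0].\]
The residue $\theta/p$ at $z=e^{i\pi/p}$ must be an integer. Since $0<\theta/p<2$, we get $p=\theta\leq2$ and $r=1$.

\emph{(ii) implies (i).} The function $F_{1,0}$ is linear, so let $q<0$. Then $\frac12\leq r\leq1$ and $1<\theta\leq2$. In this proof, powers use the branch $-\frac\pi2<\arg<\frac{3\pi}2$. Let $J=\R\setminus[-1,1]$, $\bar A=A_0+A_1$ and $\bar B=B_0+B_1$. For $z\in\C_+\cup J$ put
\[A(z)=(z+1)A_0+(z-1)A_1,\qquad B(z)=(z+1)B_0+(z-1)B_1,\]
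and $T(z)=\Psi(B(z)^q)\Phi(A(z)^p)$. We have $\im A(z)=(\im z)\bar A$, and $A(z)/z\succ0$ on $J$, and likewise for $B$. So $T$ is continuous on $\C_+\cup J$ and holomorphic on $\C_+$. On $J$ it equals $z^r\Psi((B(z)/z)^q)\Phi((A(z)/z)^p)$, whose eigenvalues have argument $0$ or $r\pi$.

Fix a unit vector $v$. For $z\in\C_+$, Lemma \ref{lem:sector} applied to $-iB(z)$ shows that $v^*\Psi(B(z)^q)^{-1}v$ has argument in $(0,|q|\pi)$. Hence
\[g_v(z)=\big(v^*\Psi(B(z)^q)^{-1}v\big)^{1/|q|}\]
maps $\C_+$ holomorphically into $\C_+$. As $y\to\infty$,
\[\frac{g_v(iy)}{iy}\ \longrightarrow\ \big(v^*\Psi(\bar B^q)^{-1}v\big)^{1/|q|}\geq c:=\|\Psi(\bar B^q)\|^{1/q}>0 .\]
The Nevanlinna representation gives $\im g_v(z)\geq c\im z$, with $c$ independent of $v$.

Now let $z\in\C_+$ and $T(z)v=\mu v$ with $\|v\|=1$. By \eqref{eq:ratio}, $\mu=g_v(z)^q\,v^*\Phi(A(z)^p)v$. If $r=1$, set $\cF=T$. Here $p=\theta$ and $q=1-\theta$, so Lemma \ref{lem:imag} and the positivity of $\Phi$ give
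\[\im\mu\leq c^{1-\theta}\,\|\Phi(\bar A^\theta)\|\,\im z .\]
If $p=1$, then $a=v^*\Phi(A(z))v\in\C_+$ and $\arg\mu=\arg a+q\arg g_v(z)\in(-\frac\pi2,\pi)$, because $q\geq-\frac12$. So $\cF=T^\theta$ is continuous on $\C_+\cup J$ and holomorphic on $\C_+$. By Lemma \ref{lem:imag} its eigenvalue $\mu^\theta=a^\theta g_v(z)^{1-\theta}$ satisfies
\[\im(\mu^\theta)\leq c^{1-\theta}\,\|\Phi(\bar A)\|^\theta\,\im z .\]

In both cases there is a constant $\kappa$ such that every eigenvalue of $\cF(z)$ has imaginary part at most $\kappa\im z$, and $\cF(z)\sim zF(A(z)/z,B(z)/z)$ on $J$. Apply Theorem \ref{thm:lift} to $\kappa zI-\cF(z)$. Since $\frac{1+\xi z}{\xi-z}=\frac{1+\xi^2}{\xi-z}-\xi$, we obtain $D_0,D_1\in\bH^n$ and a positive matrix measure $N$ with
\[\cF(z)\sim D_0+zD_1+\int_{[-1,1]}\frac{1+\xi^2}{z-\xi}\,dN(\xi).\]
For distinct $x,y>0$ take $z=(x+y)/(x-y)\in J$. Then $\cF(z)\sim\frac2{x-y}F(xX_0+yX_1)$, and so
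\[F(xX_0+yX_1)\sim\frac{x-y}2D_0+\frac{x+y}2D_1+\int_{[-1,1]}\chi_{\frac{1-\xi}2}(x,y)\,\frac{1+\xi^2}4\,dN(\xi).\]
This extends to $x=y$ by continuity. The right side is a convex L\"owner form, and Step 3 in the proof of Theorem \ref{thm:concave} supplies $U$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:sharp}}]
(i) Sufficiency is Theorem \ref{thm:concave}. Conversely, concave models on all segments make $\Tr F_{p,q}$ concave. Hiai showed that if $p,s\neq0$ and $A\mapsto\Tr[(K^*A^pK)^s]$ is concave on $\bH^2_{++}$ for every invertible $K$, then $|p|\leq1$ and $ps>0$; see \cite[Proposition 5.1(1)]{Hiai1} or \cite[Remark 4.4]{Hiai2}. Apply this with $s=1/(p+q)$ to each variable whose exponent is nonzero, keeping the other variable equal to $I$.

\medskip
(ii) Let $\tilde\Phi=\Psi(I)^{1/2}\Phi(\cdot)\Psi(I)^{1/2}$. Then $F_{1,0}=\tilde\Phi(A)$ is linear, and $F_{-1,0}=\tilde\Phi(A^{-1})^{-1}$ is concave by \cite[Corollary 3.2]{Ando}. This proves sufficiency. By (i) and symmetry, it remains to find a triangle in $\bH^2_{++}\times\bH^2_{++}$ with no concave model for each of the functions
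\[\text{(a)}\ \ \cM(A,B)=\big(B^{\frac q2}A^pB^{\frac q2}\big)^{\frac1{p+q}},\quad pq>0;\qquad
\text{(b)}\ \ \cM(A,B)=\Big(\frac{A^p+B^p}2\Big)^{\frac1p},\quad0<|p|<1 .\]
Indeed, (b) is $F_{p,0}(A\oplus B,I)$ when $\Phi$ averages the two diagonal blocks and $\Psi=\mathrm{id}$. In (a), changing the signs of both exponents does not change $\cM$, so we take $p,q>0$. In all cases $\cM$ is homogeneous of degree one and $\cM(A,A)=A$.

Let $e=(1,0)^T$, $w=2^{-1/2}(1,1)^T$ and $a>0$, and put $P=a\,ee^*$, $Q=ww^*$, $R=P+Q$. For $\eps>0$ consider the linearly independent points
\[X_1=(P+\eps I,\eps I),\qquad X_2=(\eps I,P+\eps I),\qquad X_3=(Q+\eps I,Q+\eps I).\]
Suppose that for all $a,\eps>0$ their convex hull carries a concave model $G$. Extend $G$ by homogeneity to the cone they generate. It is then superadditive and positive semidefinite, so
\[G(X_1+X_2)+G(X_3)\preceq G(X_1+X_2+X_3),\qquad G(X_3)\preceq G(X_1+X_3)\preceq G(X_1+X_2+X_3).\]
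All these matrices stay bounded as $\eps\downarrow0$, because the largest is $\sim R+3\eps I$. Along a sequence $\eps\downarrow0$, let $P',Q',R',Y$ be the limits of $G$ at $X_1+X_2$, $X_3$, $X_1+X_2+X_3$ and $X_1+X_3$, respectively. Then $P'\sim P$, $Q'\sim Q$ and $R'\sim R$. The two sides of $P'+Q'\preceq R'$ have equal traces, so they are equal. Hence $0\preceq Y-Q'\preceq P'$, and since $P'$ has rank one, $Y=Q'+cP'$ with $0\leq c\leq1$. As $Q'$ also has rank one, $\det Y=c\det R'=ca/2$, while $\Tr Y=1+ca$. The eigenvalues $\lambda_1\geq\lambda_2$ of $Y$ therefore satisfy
\begin{equation}\label{eq:obstruction}
(2\lambda_1-1)(1-2\lambda_2)=1 .
\end{equation}

On the other hand, $\lambda_1,\lambda_2$ are the limits of the eigenvalues of $\cM(R+2\eps I,Q+2\eps I)$. Note that $w^*R^{-1}w=1$ and that $w$ is not an eigenvector of $R$. By the strict monotonicity of power means, $(w^*R^pw)^{1/p}>1$ for all nonzero $p>-1$.
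\begin{itemize}
\item In case (a), $\lambda_2=0$ and $\lambda_1=(w^*R^pw)^{1/(p+q)}>1$. This contradicts \eqref{eq:obstruction}.
\item In case (b) with $p<0$, we have $(Q+2\eps I)^p=(1+2\eps)^pQ+(2\eps)^p(I-Q)$. So the eigenvalues of $\cM^p$ tend to $\infty$ and to $\frac12(w^*R^pw+1)<1$. Again $\lambda_2=0$ and $\lambda_1>1$.
\item In case (b) with $p>0$, the numbers $\lambda_1^p,\lambda_2^p$ are the eigenvalues of $\frac12(R^p+Q)$. Let $a\to\infty$. Then $\lambda_1\to\infty$. The smaller eigenvalue of $R$ tends to $\frac12$, and a corresponding unit eigenvector tends to $(0,1)^T$. Testing with this eigenvector gives $\limsup\lambda_2^p\leq\frac12(2^{-p}+2^{-1})<2^{-p}$. So \eqref{eq:obstruction} fails for large $a$.
\end{itemize}

\medskip
(iii) By Lemma \ref{lem:schur} we may assume that $G$ is the Schur complement of a pencil $L$. Let $L^{(\nu)}$ be as in \eqref{eq:scaled}, and let $\Phi=\Psi$ be the compression to the first block. For $\sigma\geq0$,
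\[\Phi\big((\sigma+L^{(\nu)})^{-1}\big)=(\sigma+G_{\nu,\sigma})^{-1},\qquad G_{\nu,\sigma}=L_{11}-L_{12}\big(\sigma\nu^{-2}+L_{22}\big)^{-1}L_{21}.\]
Here $0\prec G\preceq G_{\nu,\sigma}\preceq L_{11}$, and for fixed $\sigma$ we have $G_{\nu,\sigma}\to G$ locally uniformly in $(x,y)$. On a compact set of points $(x,y)$, the compressed integrands in \eqref{eq:powers} are thus bounded by constant multiples of $\sigma^{\gamma-1}/(1+\sigma)$ and $\sigma^{-\gamma}/(1+\sigma)$. By dominated convergence, $\Phi((L^{(\nu)})^p)\to G^p$ locally uniformly for $0<|p|<1$. For $p=0$ and $p=-1$ equality holds for every $\nu$. The same applies to $q$, and so
\[F_{p,q}\big(L^{(\nu)},L^{(\nu)}\big)\ \longrightarrow\ \big(G^{\frac q2}G^pG^{\frac q2}\big)^{\frac1{p+q}}=G .\]

\medskip
(iv) Take $P,Q$ as in (ii) with $a=1$, and let $Z(t)=Q+tP$. Its eigenvalues are $\frac12\big(1+t\pm\sqrt{1+t^2}\big)$. For $\eps>0$ and $|t|\leq1$ we have $\|Z(t)\|\leq2$, so
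\[A_\eps(t)=\begin{pmatrix}\eps I&Z(t)\\ Z(t)&5\eps^{-1}I\end{pmatrix}\succ0 .\]
With $\Phi$ the compression to the first block and $\Psi=\mathrm{id}$, we get $F_{2,0}(A_\eps(t),I)=(Z(t)^2+\eps^2I)^{1/2}$. Suppose that each of these segments carries a convex model. Passing to a limit along a sequence $\eps\downarrow0$, we obtain Hermitian matrices $G(t)\sim|Z(t)|$ for $t\in\{-\frac12,-\frac14,0,\frac12,1\}$ that satisfy all convexity inequalities among these five points.

Let $L(t)=(1-t)G(0)+tG(1)$. Since $\Tr|Z(t)|=1+t$ for $t\geq0$, the inequality $G(\frac12)\preceq L(\frac12)$ is an equality. Thus $L(t)\sim Z(t)$ for $t=0,\frac12,1$. Traces and determinants are polynomials of degree at most two in $t$, so $L(t)\sim Z(t)$ for all $t$. Put $E=G-L$. Convexity and $E(0)=E(1)=0$ give
\[0\preceq2E(-\tfrac14)\preceq E(-\tfrac12).\]
For $t\in\{-\frac12,-\frac14\}$, the matrix $Z(t)$ has positive trace and negative determinant. Hence $E(t)\neq0$, while $G(t)$ and $L(t)$ have the same largest eigenvalue. It follows that $E(t)v_t=0$, where $v_t$ is a top eigenvector of $L(t)$. The nonzero $2\times2$ matrix $E(-\frac14)$ then annihilates both $v_{-1/4}$ and $v_{-1/2}$, so these vectors are parallel. They give a common eigenvector of all $L(t)$, whose eigenvalue is affine in $t$. This contradicts the formula for the eigenvalues of $Z(t)$.
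\end{proof}

\end{document}
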